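\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title[Mixed curvature almost flat manifolds: a short proof]{A short proof of the mixed curvature almost flat manifolds theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

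\begin{document}

\begin{abstract}
We reduce Kapovitch's almost flat manifolds theorem for upper sectional and lower Bakry--Emery Ricci curvature bounds to the classical theorem of Gromov and Ruh by an explicit change of metric, using only the Jacobi equation and differentiation under the integral sign.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's Almost Flat Manifolds Theorem \cite{Gro78, BK81}, in the sharp form due to Ruh \cite{Ruh82}, identifies the manifolds that can be shrunk to a point with bounded curvature.

\begin{theorem}[Gromov--Ruh]\label{thm:GR}
For each $n\ge 2$ there is $\eps_0(n)>0$ such that every closed Riemannian $n$-manifold with $\max|\sec|\cdot\diam^2\le\eps_0(n)$ is diffeomorphic to an infranilmanifold.
\end{theorem}

An \emph{infranilmanifold} is a quotient $G/\Gamma$, where $G$ is a simply connected nilpotent Lie group and $\Gamma$ is a discrete torsion free subgroup of $G\rtimes K$ for some compact group $K\subset\Aut(G)$. All manifolds, metrics and weights in this paper are smooth, and manifolds are connected and without boundary.

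Kapovitch \cite{Kap21} discovered that the lower bound on sectional curvature can be traded for a lower bound on the Bakry--Emery Ricci tensor. For a weighted manifold $(M^n,g,e^{-f}\cdot\mathcal H_n)$ and $N>n$ this tensor is
\[
\Ric_{f,N}=\Ric+\Hess f-\frac{df\otimes df}{N-n}.
\]
For $N=n$ one requires $f$ to be constant and sets $\Ric_{f,n}=\Ric$. Our purpose is to give a short proof of his result.

\begin{theorem}[Main Theorem, \cite{Kap21}]\label{thm:main}
Given $1<N<\infty$, one can find $\eps=\eps(N)>0$ with the following property. Every closed weighted Riemannian manifold $(M^n,g,e^{-f}\cdot\mathcal H_n)$ with
\[
n\le N,\qquad \sec\le\eps,\qquad \diam\le\eps,\qquad \Ric_{f,N}\ge-\eps
\]
is diffeomorphic to an infranilmanifold.
\end{theorem}

The case of constant $f$ is equivalent to Theorem~\ref{thm:GR}. The difficulty in the general case is that the hypotheses give no lower bound on the sectional curvature of $g$; see \cite[Lemma 8.1]{Kap21}.

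We know of three earlier proofs. Kapovitch establishes a fibration theorem and uses it, in an induction on equivariant Gromov--Hausdorff limits, to show that the universal cover is not collapsed. He then runs the Ricci flow on a warped product over $M$, controls it by Perelman's pseudolocality, and applies Theorem~\ref{thm:GR}. Wang \cite{Wan24} avoids both the Ricci flow and Theorem~\ref{thm:GR}. His argument relies on the structure theorem for approximate groups \cite{BGT12} and on the canonical Reifenberg method. Honda and Zhang \cite{HZ26} develop an elliptic regularity theory, obtain controlled harmonic charts up to local isometries, and then invoke the smoothing theory of Petersen, Wei and Ye \cite{PWY99}. The last two papers also cover nonsmooth $\RCD$ spaces with an upper curvature bound, which we do not consider.

Like Kapovitch, we finish by applying Theorem~\ref{thm:GR}. It is the only result we use beyond a first course in Riemannian geometry. In particular, the reduction to it involves no limit spaces, no fundamental groups and no partial differential equations. The term $df\otimes df$ plays no role, so we also get the case $N=\infty$, with a constant depending only on the dimension of $M$.

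\begin{theorem}\label{thm:infty}
For each $n\ge2$ there is $\eps_1(n)>0$ such that a closed Riemannian manifold $(M^n,g)$ is diffeomorphic to an infranilmanifold whenever
\[
\sec\le\eps,\qquad \diam\le\eps,\qquad \Ric+\Hess f\ge-\eps
\]
for some smooth function $f$ and some $0<\eps\le\eps_1(n)$.
\end{theorem}

The proof has two steps. For a geodesic $\gamma$ let $R_\gamma=R(\cdot,\gamma')\gamma'$ be the symmetric operator in the Jacobi equation $Y''+R_\gamma Y=0$, and let $\|R_\gamma\|$ be its operator norm. The curvature assumptions bound $\|R_\gamma\|$ by $(f\circ\gamma)''$ plus a small constant. So although the curvature may be huge at some points, its \emph{integral along any geodesic of length at most one} is small. This is the first step. The second is that such an integral bound is enough to smooth the metric.

\begin{theorem}[Smoothing Theorem]\label{thm:smoothing}
Let $(M^n,g)$, $n\ge 2$, be a complete Riemannian manifold such that
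\begin{equation}\label{eq:L1}
\int_0^1\|R_\gamma(t)\|\,dt\le\frac13\qquad\text{for every geodesic $\gamma\colon[0,1]\to M$ with $|\gamma'|\le1$.}
\end{equation}
Then $M$ carries a Riemannian metric $h$ with
\[
2^{-n}g\le h\le 2^ng\qquad\text{and}\qquad|\sec_h|\le C(n),
\]
where $C(n)$ depends only on $n$.
\end{theorem}

The metric $h$ is given by the single formula \eqref{eq:h}. The idea behind it belongs to Abresch \cite{Abr88}, whose method is described in \cite[\S1]{PWY99}. One lifts the metric to a ball in a tangent space, maps that ball into $L^2$ by means of distance functions, and pulls back the Hilbert metric. By the Gauss equation, the curvature of the result involves only two derivatives of the distance functions. In \cite{PWY99} these derivatives are not controlled, and distance functions are replaced by solutions of Dirichlet problems. Under \eqref{eq:L1} they are controlled, and no replacement is needed. We carry out the construction on all tangent spaces at once, so that there are no local metrics to patch together.

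Two other ingredients have precedents. Semiconcavity of the density under mixed curvature bounds is due to Kapovitch, Kell and Ketterer \cite{KKK22}, and it is used in \cite[\S6]{Kap21} to bound the gradient of the weight; Lemma~\ref{lem:grad} is an elementary version of this. A two-sided Hessian bound for distance functions under mixed curvature bounds appears in \cite{HZ26}, where it is derived from Laplacian comparison and used to prove Lipschitz regularity of the metric. What we add is the integral estimate \eqref{eq:L1} and the direct passage from it to bounded curvature.

Section~\ref{sec:geodesics} proves \eqref{eq:L1} and draws its consequences for Jacobi fields. Section~\ref{sec:pseudo} sets up integration over pseudo-covers. The Smoothing Theorem is proved in Section~\ref{sec:smoothing}, and the Main Theorem in Section~\ref{sec:main}.

\tableofcontents

\section{Geodesics in mixed curvature almost flat manifolds}\label{sec:geodesics}

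In the next two statements $\eps>0$ and $(M^n,g)$ is a closed manifold with a smooth function $f$ such that
\begin{equation}\label{eq:mixed}
\sec\le\eps,\qquad \diam\le1,\qquad \Ric+\Hess f\ge-\eps.
\end{equation}

\begin{lemma}\label{lem:grad}
We have $|\nabla f|\le n\eps$.
\end{lemma}

\begin{proof}
Since $\Ric\le(n-1)\eps$, we have $\Hess f\ge-n\eps$. Taylor's formula along $t\mapsto\exp_x(tv)$ gives
\[
f(\exp_xv)\ge f(x)+df(v)-\frac{n\eps}2\qquad\text{for all $x\in M$ and $v\in T_xM$ with $|v|\le1$.}
\]
First let $x$ be a maximum point of $f$. Then $df(v)=0$, and every point of $M$ has the form $\exp_xv$ with $|v|\le 1$. Hence $\max f-\min f\le n\eps/2$. Now for arbitrary $x$ and $|v|\le1$ the same inequality gives $df(v)\le\max f-\min f+n\eps/2\le n\eps$.
\end{proof}

\begin{proposition}\label{prop:L1}
Every geodesic $\gamma\colon[0,1]\to M$ with $|\gamma'|\le1$ satisfies
\[
\int_0^1\|R_\gamma(t)\|\,dt\le(3n+2)\eps.
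\]
In particular, \eqref{eq:L1} holds if $\eps\le1/(9n+6)$.
\end{proposition}

\begin{proof}
Because $\sec\le\eps$, the symmetric operator $\eps\,\Id-R_\gamma$ is nonnegative, so its norm is at most its trace. Therefore
\[
\|R_\gamma\|\le\eps+\tr(\eps\,\Id-R_\gamma)=(n+1)\eps-\Ric(\gamma',\gamma')\le(n+2)\eps+(f\circ\gamma)''.
\]
By Lemma~\ref{lem:grad}, the integral of $(f\circ\gamma)''$ over $[0,1]$ is at most $2n\eps$.
\end{proof}

The weight has now served its purpose. From here to the end of Section~\ref{sec:smoothing} we assume only that $(M^n,g)$ is complete and satisfies \eqref{eq:L1}. Norms, inner products, geodesics and $\nabla$ refer to $g$.

\begin{lemma}\label{lem:jacobi}
Let $Y$ be a Jacobi field along a geodesic $\gamma\colon[0,1]\to M$ with $|\gamma'|\le1$.
\begin{enumerate}
\item\label{it:exp} If $Y(0)=0$, then $\frac12|Y'(0)|\le|Y(1)|\le\frac32|Y'(0)|$.
\item\label{it:hess} If $Y(1)=0$, then $|Y'(0)|\le3|Y(0)|$.
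\end{enumerate}
\end{lemma}

\begin{proof}
Identify the tangent spaces along $\gamma$ by parallel transport, and integrate the Jacobi equation twice:
\[
Y(t)=Y(0)+tY'(0)-\int_0^t(t-s)R_\gamma(s)Y(s)\,ds.
\]
Put $m=\max|Y|$ and $b=|Y(0)|+|Y'(0)|$. By \eqref{eq:L1} the integral has norm at most $m/3$. Thus $m\le b+m/3$, that is, $m/3\le b/2$. Taking $t=1$ we get
\[
|Y(1)-Y(0)-Y'(0)|\le\tfrac12\bigl(|Y(0)|+|Y'(0)|\bigr),
\]
and both claims follow.
\end{proof}

\section{Integration over pseudo-covers}\label{sec:pseudo}

Let $\hat M=\{w\in TM:|w|<1\}$, with projection $\pi\colon\hat M\to M$ and fibers $\hat M_x\subset T_xM$. We think of $w\in\hat M$ as the geodesic $\gamma_w(t)=\exp(tw)$, $t\in[0,1]$, which need not be minimizing.

By Lemma~\ref{lem:jacobi}\eqref{it:exp}, the singular values of the differential of $\exp_x$ lie in $[\frac12,\frac32]$ at every point of $\hat M_x$. So $\exp_x^*g$ is a Riemannian metric on $\hat M_x$. This is Gromov's \emph{pseudo-cover} of $M$ at $x$. Its volume measure $\mu_x$ compares with the Lebesgue measure $dw$ of $T_xM$ as follows:
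\begin{equation}\label{eq:measure}
2^{-n}\,dw\le d\mu_x\le2^n\,dw.
\end{equation}
Since each $\exp_x$ is nonsingular on $\hat M_x$, the map
\[
\Psi=(\pi,\exp)\colon\hat M\to M\times M,
\]
which sends a geodesic to its pair of endpoints, is a local diffeomorphism.

Let $x^1,\dots,x^n$ be coordinates on an open set $U\subset M$, with coordinate vector fields $\partial_i$. Define vector fields $D_i$ on $\pi^{-1}(U)$ by
\[
d\Psi(D_i)=(\partial_i,0).
\]
Thus $D_i$ moves the initial point of a geodesic and keeps its terminal point fixed. The $D_i$ commute, because locally they are pullbacks of commuting vector fields by a diffeomorphism.

Call a smooth function $\phi$ on $\pi^{-1}(U)$ \emph{admissible} if it vanishes where $|w|>\frac12$. Products and $D_i$-derivatives of admissible functions are admissible. For such $\phi$ define a function $I(\phi)$ on $U$ by
\[
I(\phi)(x)=\int_{\hat M_x}\phi\,d\mu_x.
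\]

\begin{lemma}\label{lem:diff}
If $\phi$ is admissible, then $I(\phi)$ is smooth and $\partial_iI(\phi)=I(D_i\phi)$.
\end{lemma}

\begin{proof}
The claim is local in $x$. After multiplying by a cutoff function of $x$, we may therefore assume that $\phi$ has compact support in $\pi^{-1}(U)$. By a finite partition of unity we may further assume that this support lies in an open set $V\subset\pi^{-1}(U)$ on which $\Psi$ is injective. Then on $V$ we have $\phi=\psi\circ\Psi$ and $D_i\phi=\frac{\partial\psi}{\partial x^i}\circ\Psi$, where $\psi(x,y)$ is a smooth function on $U\times M$ with compact support in $\Psi(V)$. The map $\exp_x$ takes $V\cap\hat M_x$ diffeomorphically onto $\{y:(x,y)\in\Psi(V)\}$, and it takes $\mu_x$ to the Riemannian volume of $M$. Hence
\[
I(\phi)(x)=\int_M\psi(x,y)\,d\vol(y),\qquad I(D_i\phi)(x)=\int_M\frac{\partial\psi}{\partial x^i}(x,y)\,d\vol(y),
\]
and the lemma follows by differentiating under the integral sign.
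\end{proof}

The role of the squared distance is played by the energy $E(w)=\frac12|w|^2$, which is smooth on all of $\hat M$.

\begin{lemma}\label{lem:energy}
In any coordinates, $D_iE=-\langle w,\partial_i\rangle$. In normal coordinates centered at $p$, we have $|D_iE|\le1$ and $|D_iD_jE|\le3$ on $\hat M_p$.
\end{lemma}

\begin{proof}
Let $w(s)$ be the integral curve of $D_i$ with $w(0)=w$. The geodesics $\gamma_{w(s)}$ all end at the same point. So their variation field is a Jacobi field $Y$ along $\gamma_w$ with
\[
Y(0)=\partial_i,\qquad Y(1)=0,\qquad Y'(0)=\frac{\nabla w}{ds}(0).
\]
The function $t\mapsto\langle Y(t),\gamma_w'(t)\rangle$ is affine, equals $\langle\partial_i,w\rangle$ at $t=0$, and vanishes at $t=1$. Its slope is $\langle Y'(0),w\rangle=D_iE$. This proves the first formula. Differentiating $D_jE=-\langle w,\partial_j\rangle$ along $w(s)$ now gives
\[
D_iD_jE=-\langle Y'(0),\partial_j\rangle-\langle w,\nabla_{\partial_i}\partial_j\rangle.
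\]
At the center of normal coordinates the $\partial_i$ are unit vectors and $\nabla_{\partial_i}\partial_j=0$. The bounds follow from $|w|<1$ and Lemma~\ref{lem:jacobi}\eqref{it:hess}.
\end{proof}

\section{Smoothing Theorem}\label{sec:smoothing}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
Fix a smooth function $\chi\colon\R\to\R$, depending only on $n$, which vanishes on $[\frac18,\infty)$ and is nonconstant on $[0,\frac18]$. Multiplying it by a constant and using rotational symmetry, we can arrange that
\[
\int_{\R^n}\chi'\bigl(\tfrac12|w|^2\bigr)^2\langle v,w\rangle^2\,dw=|v|^2\qquad\text{for all }v\in\R^n.
\]
Define a quadratic form on each tangent space $T_xM$ by
\begin{equation}\label{eq:h}
h_x(v,v)=\int_{\hat M_x}\chi'\bigl(\tfrac12|w|^2\bigr)^2\langle v,w\rangle^2\,d\mu_x(w).
\end{equation}
By \eqref{eq:measure} we have $2^{-n}g\le h\le2^ng$.

Fix $p\in M$ and use $g$-normal coordinates centered at $p$. The function $u=\chi\circ E$ is admissible. Write $u_i=D_iu$, $u_{ij}=D_iD_ju$ and $u_{ijk}=D_iD_jD_ku$. These are symmetric in their indices because the $D_i$ commute. By Lemma~\ref{lem:energy} we have $u_i=-\chi'(E)\langle w,\partial_i\rangle$, so throughout the chart
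\[
h_{ij}=I(u_iu_j).
\]
By Lemma~\ref{lem:diff}, $h$ is smooth and $\partial_kh_{ij}=I(u_{ik}u_j+u_iu_{jk})$. Hence the Christoffel symbols of the first kind of $h$ are
\begin{equation}\label{eq:christoffel}
\Gamma_{ij,k}=\tfrac12\bigl(\partial_ih_{jk}+\partial_jh_{ik}-\partial_kh_{ij}\bigr)=I(u_{ij}u_k).
\end{equation}
As for any metric, the components $R^h_{ijkl}=h(R^h(\partial_i,\partial_j)\partial_k,\partial_l)$ of the curvature tensor are
\[
R^h_{ijkl}=\partial_i\Gamma_{jk,l}-\partial_j\Gamma_{ik,l}+\sum_{a,b}h^{ab}\bigl(\Gamma_{ik,a}\Gamma_{jl,b}-\Gamma_{jk,a}\Gamma_{il,b}\bigr).
\]
Applying Lemma~\ref{lem:diff} to \eqref{eq:christoffel} gives
\[
\partial_i\Gamma_{jk,l}=I(u_{ijk}u_l+u_{jk}u_{il}),\qquad \partial_j\Gamma_{ik,l}=I(u_{ijk}u_l+u_{ik}u_{jl}).
\]
The third derivatives cancel, and we are left with
\begin{equation}\label{eq:gauss}
R^h_{ijkl}=I(u_{jk}u_{il}-u_{ik}u_{jl})+\sum_{a,b}h^{ab}\bigl(\Gamma_{ik,a}\Gamma_{jl,b}-\Gamma_{jk,a}\Gamma_{il,b}\bigr).
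\end{equation}

We evaluate this at $p$. On $\hat M_p$, Lemma~\ref{lem:energy} and the chain rule give
\[
|u_i|\le|\chi'(E)|,\qquad|u_{ij}|\le|\chi''(E)|+3|\chi'(E)|,
\]
where $0\le E<\frac12$. By \eqref{eq:measure}, the total mass of $\mu_p$ is at most $2^n$ times the volume of the Euclidean unit ball. So the integrals in \eqref{eq:christoffel} and \eqref{eq:gauss} are bounded at $p$ in terms of $n$. The eigenvalues of the matrix $(h_{ij}(p))$ lie in $[2^{-n},2^n]$, so the numbers $h^{ab}(p)$, and the components of $h$-unit vectors at $p$, are also bounded in terms of $n$. It follows that $|\sec_h|\le C(n)$ at $p$. Since $p$ was arbitrary, the theorem is proved.
\end{proof}

\begin{remark}
If the injectivity radius of $M$ exceeds $1$, then $h$ is the metric induced by the map $x\mapsto\chi\bigl(\frac12d^2(x,\cdot)\bigr)\in L^2(M)$, and \eqref{eq:gauss} is the Gauss equation of this immersion. Integrating over $\hat M_x$ instead of $M$ counts every short geodesic from $x$, minimizing or not. This is why no injectivity radius bound is needed.
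\end{remark}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
With $\eps_0(n)$ from Theorem~\ref{thm:GR} and $C(n)$ from Theorem~\ref{thm:smoothing}, choose $\eps_1(n)>0$ so that
\[
\eps_1(n)\le\frac1{9n+6}\qquad\text{and}\qquad2^nC(n)\,\eps_1(n)^2\le\eps_0(n).
\]
If $(M,g)$ and $f$ are as in the theorem, then \eqref{eq:mixed} holds, and Proposition~\ref{prop:L1} gives \eqref{eq:L1}. The Smoothing Theorem provides a metric $h\le2^ng$ with $|\sec_h|\le C(n)$. Then
\[
\max|\sec_h|\cdot\diam(M,h)^2\le C(n)\,2^n\eps^2\le\eps_0(n),
\]
so $M$ is diffeomorphic to an infranilmanifold by Theorem~\ref{thm:GR}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\eps(N)$ be the least of $1$ and the numbers $\eps_1(n)$ with $2\le n\le N$. If $n\le1$, then $M$ is a point or a circle and there is nothing to prove. Otherwise $\Ric+\Hess f\ge\Ric_{f,N}\ge-\eps(N)$, and Theorem~\ref{thm:infty} applies.
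\end{proof}

\end{document}
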